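\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\g}{\mathfrak g}
\newcommand{\hg}{\hat{\mathfrak g}}
\newcommand{\hh}{\hat{\mathfrak h}}
\newcommand{\hn}{\hat{\mathfrak n}}
\newcommand{\nc}{{\bf C}}
\newcommand{\nq}{{\bf Q}}
\newcommand{\nz}{{\bf Z}}
\newcommand{\co}{{\mathcal O}}
\newcommand{\cv}{{\mathcal V}}
\newcommand{\vac}{\mathit{vac}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\pr}{pr}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Ordinary tensoring and annihilating ideals]
{Ordinary Tensoring and Annihilating Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of I.~Frenkel and Malikov that
identifies the ideals of the affine VOA with the submodules of a Weyl
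module of regular dominant highest weight. The Kazhdan-Lusztig tensoring
is replaced by the ordinary tensor product with integrable modules.
\end{abstract}

\maketitle

\section{introduction}

Why should the submodules of a Weyl module over an affine Lie algebra all
come from ideals of the vertex operator algebra (VOA)? Frenkel and Malikov
\cite{FM1} proved that they do when the highest weight is regular dominant,
and their explanation is the rigidity of the Weyl module in a braided
monoidal category. We offer a more elementary one: after a translation to
a higher level, the Weyl module and the VOA become the same module, and
translation respects the action of ideals.

\subsection{The finite dimensional case.}
Let $\g$ be a simple Lie algebra and $M$ a Verma module with regular
dominant highest weight and central character $\chi$. By a theorem of
Joseph \cite{Jo} and of Bernstein and S.~Gelfand \cite{BG}, the map
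$I\mapsto IM$ identifies the two-sided ideals of $U(\g)/U(\g)\ker\chi$
with the submodules of $M$. The method of \cite{BG} is tensoring with
finite dimensional modules, which is also the source of the translation
functors \cite{Ja}.

\subsection{The affine case.}
Let $V_0^k$ be the affine VOA at level $k$, where $k+h^\vee\in\nq_{>0}$,
and let $V_\lambda^k$ be a Weyl module. Suppose that the weights $(0,k)$
and $(\lambda,k)$ are regular dominant. Theorem 5.3.1 of \cite{FM1}, which
is Theorem \ref{main} below, says that
\[
\omega:\Omega(V_0^k)\rightarrow\Omega(V_\lambda^k),\qquad
N\mapsto NV_\lambda^k,
\]
is an isomorphism. Here $\Omega$ denotes the submodule lattice, and an
ideal $N$ acts through the Fourier components of its fields. It follows
that the admissible module $L_\lambda^k$ is a module over the simple VOA
$L_0^k$, a fact on which Arakawa's classification \cite{A} relies.

The only earlier proof we know is that of \cite{FM1,FM2}. It uses the
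Kazhdan-Lusztig tensor product at positive level, the associativity of this
product, Weyl filtrations on products of Weyl modules, the rigidity of
$V_\lambda^k$, and a description of fields in terms of coinvariants. None
of these is used here.

Instead, we take a large integer $\ell$ and the integrable modules
$L_\lambda^\ell$ and $L_0^\ell$. The Weyl module $V_\lambda^{k+\ell}$ is a
direct summand of both $V_0^k\otimes L_\lambda^\ell$ and
$V_\lambda^k\otimes L_0^\ell$, and this gives two lattice isomorphisms
\[
\Omega(V_0^k)\xrightarrow{\ \Theta_1\ }\Omega(V_\lambda^{k+\ell})
\xleftarrow{\ \Theta_2\ }\Omega(V_\lambda^k).
\]
The commutativity axiom for the VOA $V_0^k\otimes L_0^\ell$ then shows that
$\omega=\Theta_2^{-1}\Theta_1$. Apart from textbook material, two classical
results are quoted: the block decomposition of the category $\co$, and the
fact that integrable modules are modules over $L_0^\ell$. Both are stated
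in \ref{essentials}.

Translation by integrable modules is due to Deodhar, Gabber and Kac
\cite{DGK}; see also \cite[\S3]{KT}. The results of
Section \ref{translation} are known in substance. In particular, Fiebig's
equivalences of blocks \cite{Fi} give an abstract isomorphism
$\Omega(V_0^k)\cong\Omega(V_\lambda^k)$, and the idea of controlling a
translation functor by its values on standard and costandard modules appears
in \cite{PS}. We prove directly what we need. The diagonal subalgebra of
$V_0^k\otimes L_0^\ell$ is familiar from the coset construction
\cite{GKO,KW2,ACL}, and Lemma \ref{locality} is a variant of the standard
facts on annihilators in \cite[\S4.5]{LL}. What appears to be new is the
compatibility of translation with ideals (Proposition \ref{compatible}) and
the resulting factorization of $\omega$. The statements of \cite{FM1} about
the Kazhdan-Lusztig tensoring itself are bypassed, not reproved.

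\section{preliminaries}

\subsection{Notation and quoted results.}
\label{essentials}
Our general references are \cite{K} and \cite{LL}. We use the following
notation:

$\g$ is a simple complex Lie algebra with Weyl group $W$, highest root
$\theta$, dual Coxeter number $h^\vee$ and set of dominant integral weights
$P^+$;

$\hg=\g[z,z^{-1}]\oplus\nc K\oplus\nc d=\hn_-\oplus\hh\oplus\hn_+$ is the
affine algebra, $x_n=x\otimes z^n$, and $(\lambda,k)\in\hh^*$ extends
$\lambda$ by $K\mapsto k$, $d\mapsto0$; all levels satisfy
$k+h^\vee\in\nq_{>0}$;

$W(\xi)$, for $\xi\in\hh^*$, is the group generated by the reflections in
the real roots $\alpha$ with $\langle\xi,\alpha^\vee\rangle\in\nz$, and
$w\cdot\xi=w(\xi+\hat\rho)-\hat\rho$;

a weight $\Lambda$ is {\em regular dominant} \cite{KW1} if
$\langle\Lambda+\hat\rho,\alpha^\vee\rangle\notin\nz_{\leq0}$ for all
positive real roots $\alpha$ (see also the Remark in \ref{maintheorem});

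$\co_k$ is the category of $\hh$-diagonalizable modules of level $k$ whose
weight spaces are finite dimensional and whose weights are bounded above
by a finite set;

$D$ is the contragredient duality; it is exact, fixes simple modules and
commutes with tensor products;

$M(\xi)$ is a Verma module, and $\Omega(A)$ is the submodule lattice of $A$;

$V_\lambda^k$, for $\lambda\in P^+$, is the Weyl module, that is, the
largest $\g$-locally finite quotient of $M(\lambda,k)$; its simple quotient
is $L_\lambda^k$, and
\begin{equation}
\label{weylchar}
\ch V_\lambda^k=\sum_{w\in W}\det(w)\ch M(w\cdot(\lambda,k)).
\end{equation}

On a highest weight module, $-d$ differs from the Sugawara operator $L_0$
by a scalar. Hence including $d$ in $\hg$ does not affect
$\Omega(V_\lambda^k)$.

\medskip

{\em Blocks} (\cite{KK,DGK}; see \cite[Propositions 3.2 and 3.3]{KT}).
Let $\xi$ have level $k$, and let $\co^\xi\subset\co_k$ consist of the
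modules whose simple subquotients have highest weights in the orbit
$W(\xi)\cdot\xi$. Then $M(\xi)\in\co^\xi$, and each $A\in\co_k$ is uniquely
a direct sum of submodules $\pr_\xi A\in\co^\xi$, one for each orbit.

\medskip

{\em Affine VOAs} (\cite{FZ}; see \cite[\S\S6.2, 6.6]{LL}).
$V_0^k$ is a VOA generated by the currents
$Y(x_{-1}\vac,t)=x(t)=\sum x_nt^{-n-1}$. Its ideals are its
$\hg$-submodules. Every object of $\co_k$ is a (weak) $V_0^k$-module, and
$\hg$-morphisms commute with all fields. If $\ell$ is a positive integer,
$\nu\in P^+$ and $\langle\nu,\theta^\vee\rangle\leq\ell$, then $L_\nu^\ell$
is integrable and is a module over the quotient VOA $L_0^\ell$.

\subsection{Two numerical invariants.}
\label{invariants}
For $A\in\co_k$ define integers $m_\xi(A)$ and $n_\xi(A)$ by
\[
\ch A=\sum_\xi m_\xi(A)\ch M(\xi),\qquad
n_\xi(A)=\dim(A/\hn_-A)_\xi.
\]
The space dual to $(A/\hn_-A)_\xi$ consists of the singular vectors of
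weight $\xi$ in $DA$, so
\begin{equation}
\label{nhom}
n_\xi(A)=\dim\Hom_{\hg}(A,DM(\xi)).
\end{equation}
By descending induction on weights, any $\hh$-stable complement to
$\hn_-A$ generates $A$ over $U(\hn_-)$. In particular, a non-zero module
has a non-zero map to some $DM(\xi)$.

Both $m_\xi$ and $n_\xi$ vanish on all blocks other than $\co^\xi$. For
$n_\xi$ this follows from (\ref{nhom}). For $m_\xi$, note that the
unitriangular matrix expressing Verma characters through simple ones is
block diagonal, and hence so is its inverse.

\subsection{Geometry of weights.}
Let $\Lambda$ be regular dominant, let $L=L_\nu^\ell$ be integrable with
highest weight $\Pi=(\nu,\ell)$, and put $\Lambda'=\Lambda+\Pi$. As $\Pi$
is integral, $W(\Lambda')=W(\Lambda)$.

\begin{lemma}
\label{weights}
If $y\cdot\Lambda+\pi=w\cdot\Lambda'$, where $y,w\in W(\Lambda)$ and $\pi$
is a weight of $L$, then $y=w$ and $\pi=w\Pi$.
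\end{lemma}

{\bf Proof.} Put $u=w^{-1}y$. The equation becomes
$u\cdot\Lambda-\Lambda=\Pi-w^{-1}\pi$. The right side is $\geq0$ because
$w^{-1}\pi$ is a weight of $L$. On the other hand, a reduced expression
$u=s_{\beta_1}\cdots s_{\beta_r}$ in the Coxeter group $W(\Lambda)$ gives
\[
\Lambda-u\cdot\Lambda=\sum_{i=1}^r
\langle\Lambda+\hat\rho,\beta_i^\vee\rangle\,
s_{\beta_1}\cdots s_{\beta_{i-1}}\beta_i,
\]
a sum of positive roots with positive coefficients. Hence $r=0$. \qed

\section{translation by an integrable module}
\label{translation}

\subsection{Definition.}
With $\Lambda$, $L$ and $\Lambda'$ as in Lemma \ref{weights}, define
\[
\Theta=\Theta_\Lambda^{\Lambda'}:\co^\Lambda\rightarrow\co^{\Lambda'},
\qquad A\mapsto\pr_{\Lambda'}(A\otimes L).
\]
The tensor product is taken over $\nc$, so $\Theta$ is exact and commutes
with $D$. For a submodule $B\subset A$ we have
$\Theta B=(B\otimes L)\cap\Theta A$.

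\subsection{Properties of the translation functor.}

\begin{lemma}
\label{count}
For $A\in\co^\Lambda$ and $w\in W(\Lambda)$,
\[
m_{w\cdot\Lambda'}(\Theta A)=m_{w\cdot\Lambda}(A),\qquad
n_{w\cdot\Lambda'}(\Theta A)\leq n_{w\cdot\Lambda}(A).
\]
\end{lemma}

{\bf Proof.} Put $\xi=w\cdot\Lambda'$. By \ref{invariants} we may replace
$\Theta A$ with $A\otimes L$. Multiplying characters gives
\[
m_\xi(A\otimes L)=\sum_\pi m_{\xi-\pi}(A)\dim L_\pi,
\]
where $L_\pi$ is the weight space of weight $\pi$. Next, let $G$ be an
$\hh$-stable complement to $\hn_-A$, so that $A=U(\hn_-)G$. For
$x\in\hn_-$ we have $xa\otimes b\equiv-a\otimes xb$ modulo
$\hn_-(A\otimes L)$. Hence $G\otimes L$ spans $A\otimes L$ modulo this
subspace, and
\[
n_\xi(A\otimes L)\leq\sum_\pi n_{\xi-\pi}(A)\dim L_\pi.
\]
In either sum, a non-zero term has $\xi-\pi\in W(\Lambda)\cdot\Lambda$. By
Lemma \ref{weights} this forces $\pi=w\Pi$, and then $\dim L_\pi=1$ and
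$\xi-\pi=w\cdot\Lambda$. \qed

\begin{proposition}
\label{properties}
Let $A\in\co^\Lambda$ and $w\in W(\Lambda)$.

(i) $\Theta$ is faithful.

(ii) $\Theta M(w\cdot\Lambda)\cong M(w\cdot\Lambda')$ and
$\Theta DM(w\cdot\Lambda)\cong DM(w\cdot\Lambda')$.

(iii) $\Theta$ induces an isomorphism
\[
\Hom_{\hg}(A,DM(w\cdot\Lambda))\rightarrow
\Hom_{\hg}(\Theta A,DM(w\cdot\Lambda')).
\]

(iv) If $\Lambda=(\mu,k)$ with $\mu\in P^+$, then
$\Theta V_\mu^k\cong V_{\mu+\nu}^{k+\ell}$.
\end{proposition}

{\bf Proof.} (i) If $A\neq0$, then some $m_{w\cdot\Lambda}(A)\neq0$, so
$\Theta A\neq0$ by Lemma \ref{count}. An exact functor that kills no
non-zero object is faithful.

(ii) By Lemma \ref{count}, $\Theta M(w\cdot\Lambda)$ has the character of
$M(w\cdot\Lambda')$ and is generated over $U(\hn_-)$ by one vector of weight
$w\cdot\Lambda'$. It is therefore that Verma module. Now apply $D$.

(iii) The map is injective by (i). By (\ref{nhom}) and Lemma \ref{count},
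the dimension of the target is at most that of the source, which is finite.

(iv) By (ii), $\Theta V_\mu^k$ is a quotient of $M(\Lambda')$. It is
$\g$-locally finite, so it is a quotient of $V_{\mu+\nu}^{k+\ell}$. The
characters agree by (\ref{weylchar}) and Lemma \ref{count}. \qed

\subsection{Submodule lattices.}

\begin{theorem}
\label{lattice}
For $A\in\co^\Lambda$, the map $B\mapsto\Theta B$ is a lattice isomorphism
$\Omega(A)\rightarrow\Omega(\Theta A)$.
\end{theorem}

{\bf Proof.} Applying the exact faithful functor $\Theta$ to the map
$B\rightarrow A/C$ shows that $B\subset C$ if and only if
$\Theta B\subset\Theta C$. It remains to prove surjectivity.

Given a submodule $X\subset\Theta A$, let $B$ be the intersection of all
submodules $C\subset A$ with $X\subset C\otimes L$. Then
$X\subset B\otimes L$, so $X\subset\Theta B$. If $X\neq\Theta B$, then by
\ref{invariants} some non-zero map
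$\Theta B\rightarrow DM(w\cdot\Lambda')$ vanishes on $X$. By Proposition
\ref{properties}(iii) it equals $\Theta f$ for a non-zero
$f:B\rightarrow DM(w\cdot\Lambda)$. But then $X\subset(\ker f)\otimes L$,
contrary to the minimality of $B$. \qed

\section{annihilating ideals of highest weight modules}

\subsection{Ideals of a vertex operator algebra.}
\label{ideals}
Let $\cv$ be a VOA, $M$ a $\cv$-module and $S\subset\cv$ a subset. Write
$SM$ for the linear span of the coefficients of all the series $Y(s,t)a$
with $s\in S$, $a\in M$. If $J$ is an ideal, then $J\cv=J$ by skew-symmetry
and the vacuum axiom.

\begin{lemma}
\label{locality}
$SM$ is a $\cv$-submodule of $M$, and $SM=JM$, where $J$ is the ideal
generated by $S$.
\end{lemma}

{\bf Proof.} Let $v\in\cv$, $s\in S$, $a\in M$. By commutativity, for large
$r$,
\[
(t_1-t_2)^rY(v,t_1)Y(s,t_2)a=(t_1-t_2)^rY(s,t_2)Y(v,t_1)a.
\]
The right side has coefficients in $SM$. So the image of
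$Y(v,t_1)Y(s,t_2)a$ in $(M/SM)((t_1))((t_2))$ is killed by $(t_1-t_2)^r$.
This is a vector space over the field $\nc((t_1))((t_2))$, so the image is
zero. Thus $SM$ is a submodule. The elements of $\cv$ whose fields vanish
on the module $M/SM$ form an ideal. It contains $S$, hence $J$, and so
$JM\subset SM$. \qed

\subsection{Translation of ideals.}
Assume that $(0,k)$ is regular dominant and fix a positive integer $\ell$.
Consider the VOA $\cv=V_0^k\otimes L_0^\ell$ and the functor
$\Theta_0=\Theta_{(0,k)}^{(0,k+\ell)}$. By Proposition
\ref{properties}(iv) we may identify $\Theta_0V_0^k\subset\cv$ with
$V_0^{k+\ell}$, the highest weight vector being $\vac\otimes\vac$. It is
the vertex subalgebra generated by the diagonal currents
$x(t)\otimes1+1\otimes x(t)$.

Let $A\in\co_k$ and let $L=L_\nu^\ell$ be integrable. Then $A\otimes L$ is
a $\cv$-module, with $Y(u\otimes v,t)=Y(u,t)\otimes Y(v,t)$. Its restriction
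to $V_0^{k+\ell}$ is the module structure defined by the diagonal action of
$\hg$, since the two agree on the generating currents.

\begin{proposition}
\label{compatible}
For every ideal $N\subset V_0^k$,
\[
(\Theta_0N)(A\otimes L)=(NA)\otimes L.
\]
Consequently, if $\Lambda$ is regular dominant of level $k$,
$A\in\co^\Lambda$ and $\Theta=\Theta_\Lambda^{\Lambda+(\nu,\ell)}$, then
\begin{equation}
\label{key}
\Theta(NA)=(\Theta_0N)(\Theta A).
\end{equation}
\end{proposition}

{\bf Proof.} Let $J$ be the ideal of $\cv$ generated by $\Theta_0N$. It
lies in the ideal $N\otimes L_0^\ell$, and it is stable under the operators
$x_n\otimes1$ and $1\otimes x_n$ separately. Under the $x_n$, the module
$L_0^\ell$ is simple with only scalar endomorphisms. Hence
$J=N'\otimes L_0^\ell$ for a submodule $N'\subset N$. Now
$\Theta_0N\subset J\cap\Theta_0V_0^k=\Theta_0N'$, so $N'=N$ by Theorem
\ref{lattice}. By Lemma \ref{locality},
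\[
(\Theta_0N)(A\otimes L)=(N\otimes L_0^\ell)(A\otimes L)=(NA)\otimes L.
\]
In the last equality, $\subset$ follows from the formula for
$Y(u\otimes v,t)$, and $\supset$ follows by taking $v=\vac$.

To get (\ref{key}), apply the projection $A\otimes L\rightarrow\Theta A$.
It is a $\hg$-morphism, so it commutes with the fields of
$\Theta_0N\subset V_0^{k+\ell}$. \qed

\subsection{The theorem of Frenkel and Malikov.}
\label{maintheorem}
In \cite{FM1} the result is phrased in terms of the Lie algebra
$U(\hg)_{loc}$ spanned by the Fourier components of the fields of $V_0^k$.
Its ideals {\em as VOA} are, by definition, the spans $Lie(N)$ of the
components of the fields $Y(v,t)$, $v\in N$, where $N\in\Omega(V_0^k)$. We
have $Lie(N)A=NA$, and in particular $Lie(N)V_0^k=N$. So the lattice of
these ideals is identified with $\Omega(V_0^k)$.

\begin{theorem}
\label{main}
Let $k+h^\vee\in\nq_{>0}$ and $\lambda\in P^+$, and let $(0,k)$ and
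$(\lambda,k)$ be regular dominant. Then
\[
\omega:\Omega(V_0^k)\rightarrow\Omega(V_\lambda^k),\qquad
N\mapsto NV_\lambda^k,
\]
is a lattice isomorphism. Equivalently, $I\mapsto IV_\lambda^k$ is an
isomorphism from the ideal lattice of $U(\hg)_{loc}$ as VOA onto
$\Omega(V_\lambda^k)$.
\end{theorem}

{\bf Proof.} Choose a positive integer
$\ell\geq\langle\lambda,\theta^\vee\rangle$. Tensoring with $L_\lambda^\ell$
and with $L_0^\ell$ gives, respectively, the functors
\[
\Theta_1=\Theta_{(0,k)}^{(\lambda,k+\ell)},\qquad
\Theta_2=\Theta_{(\lambda,k)}^{(\lambda,k+\ell)}.
\]
By Proposition \ref{properties}(iv) we may identify both $\Theta_1V_0^k$
and $\Theta_2V_\lambda^k$ with $V_\lambda^{k+\ell}$ as $\hg$-modules, and
hence as $V_0^{k+\ell}$-modules. By Theorem \ref{lattice} the maps
\[
\Theta_1:\Omega(V_0^k)\rightarrow\Omega(V_\lambda^{k+\ell}),\qquad
\Theta_2:\Omega(V_\lambda^k)\rightarrow\Omega(V_\lambda^{k+\ell})
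\]
are lattice isomorphisms. Using (\ref{key}) twice, we get
\[
\Theta_2(NV_\lambda^k)=(\Theta_0N)V_\lambda^{k+\ell}
=\Theta_1(NV_0^k)=\Theta_1N.
\]
Thus $\omega=\Theta_2^{-1}\Theta_1$. \qed

\bigskip

The application to admissible representations made in \cite{FM1} follows
at once.

\begin{corollary}
Under the assumptions of Theorem \ref{main}, the annihilating ideal of a
quotient $V_\lambda^k/X$ is $\omega^{-1}(X)$. In particular, the
annihilating ideal of $L_\lambda^k$ is the maximal proper ideal of $V_0^k$.
\end{corollary}

{\bf Proof.} An ideal $N$ annihilates $V_\lambda^k/X$ if and only if
$\omega(N)\subset X$. A lattice isomorphism matches the maximal proper
submodules. \qed

\medskip

{\em Remark.} Write $k+h^\vee=p/q$ in lowest terms. For $\lambda\in P^+$,
the weight $(\lambda,k)$ is regular dominant exactly when
$\langle\lambda+\rho,\vartheta^\vee\rangle<p$. Here $\vartheta=\theta$ if
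$q$ is prime to the lacing number of $\g$, and $\vartheta$ is the highest
short root otherwise; see \cite[\S3]{A}. In \cite{FM1} the regular dominant
weights are taken from the fundamental alcove and are identified with the
admissible weights of Kac and Wakimoto, as they are here. However, the
inequality for the alcove is displayed there with $\theta$ only. In the
second case it has to be read with $\vartheta$, or the statement would be
false. For instance, let $\g$ be of type $B_2$, let $k=1/2$, and let
$\lambda$ be three times the fundamental weight of the long simple root.
Then $p=7$, $\langle\lambda+\rho,\theta^\vee\rangle=5$ and
$\langle\lambda+\rho,\vartheta^\vee\rangle=9$. By the main theorem of
\cite{A}, $L_\lambda^k$ is not an $L_0^k$-module, so $\omega$ sends both
$V_0^k$ and its maximal proper ideal to $V_\lambda^k$.

\end{document}
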